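\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Fb}{\bar F}
\newcommand{\eps}{\varepsilon}

\title{Ruin probabilities under large-claim reinsurance treaties\\ for all time horizons and general heavy-tailed claim sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ruin in a renewal risk model whose $r$ largest claims are reinsured by an LCR or an ECOMOR treaty. We give a necessary and sufficient condition on the claim sizes for the approximation by $r+1$ big claims to hold uniformly over all time horizons, including the infinite one. Regularly varying and lognormal claims satisfy it. Weibull claims with shape $\beta<1$ always satisfy it under ECOMOR, but under LCR they do so only if $2^\beta<(r+2)/(r+1)$. Beyond this threshold ruin is caused by more than $r+1$ claims. We find their number and obtain exact asymptotics, again uniform in the horizon, for every $\beta\in(0,1)$.
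\end{abstract}

\section{Introduction}

Consider an insurer with i.i.d.\ positive claims $X_1,X_2,\dots$ that arrive according to an independent renewal process $N(t)$ of rate $\lambda$. Poisson arrivals give the Cram\'er--Lundberg model. Write $S(t)$ for the sum of the claims up to time $t$, $R(t)$ for the reinsured part of it, and $p>0$ for the premium rate that the insurer keeps. With initial capital $u>0$ and horizon $T\in(0,\infty]$, the ruin probability is
\[
 \psi(u,T)=\PP\Big(\sup_{0\le t\le T}\{S(t)-pt-R(t)\}>u\Big).
\]
Two treaties are treated. Under LCR, $R(t)$ is the sum of the $r$ largest claims so far. Under ECOMOR, it is the total amount by which these claims exceed the $(r+1)$st largest one. The case $r=0$ means no reinsurance.

Albrecher, Chen, Vatamidou and Zwart \cite{ACVZ} found the asymptotics of $\psi(an,n)$ as $n\to\infty$, for Poisson arrivals and regularly varying claims. Their proof rests on the sample-path large deviations of \cite{RBZ}, and it shows that ruin is caused by $r+1$ big claims. Dombry, Tillier and Wintenberger \cite{DTW} developed the multiple big jump principle for general marked point processes and applied it to the residual risk under LCR over a finite period. Janssen and Zwart \cite{JZ} reached the infinite horizon for a different contract, which covers the claims above a multiple of $u$. All these asymptotics assume regular variation. Without reinsurance much more is known: Korshunov \cite{K02,K18} proved that the one big jump approximation holds uniformly in $T$ for all strong subexponential claims. It is natural to ask whether the approximation by $r+1$ big claims is equally general.

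We show that it is not, and we determine exactly when it holds. Theorem~\ref{thm:main} characterises the claim distributions for which it is valid uniformly in $T\in(0,\infty]$. Theorem~\ref{thm:weibull} gives exact asymptotics for Weibull-type claims, including the range in which it fails. There it is cheaper to use more claims of a smaller size. For example, for $\PP(X_1>x)=e^{-\sqrt x}$ and LCR with $r=2$, ruin is caused by four claims of size about $u/2$, and not by three of size about $u$. A number of big jumps set by a concave minimisation was found earlier, on the logarithmic scale, for multi-server queues with Weibull service times \cite{BBRZ}.

The proofs do not use sample-path large deviations. We borrow the cycle decomposition of Zachary \cite{Z}, the induction behind Kesten's bound and the law of large numbers method for lower bounds (see \cite{FKZ} for both), and a Lundberg inequality for truncated claims of the kind used in \cite{JZ}.

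Section~\ref{sec:model} fixes the notation and reduces the problem to discrete time. Section~\ref{sec:main} states and proves the two theorems. Section~\ref{sec:ex} checks our condition for standard distributions, recovers the theorem of \cite{ACVZ}, and gives explicit values.

\section{Model description and preliminaries}\label{sec:model}

Let $F$ be the claim size distribution, $\Fb=1-F$, and let $X$ be a generic claim. Put $m=r+1$ and $S_n=X_1+\dots+X_n$. Let $X^\star_{1,n}\ge\dots\ge X^\star_{n,n}$ be the first $n$ claims in decreasing order. We settle the treaty as in \cite{ACVZ}, so that after $n$ claims the insurer has paid $W_n=0$ if $n<m$, and otherwise
\[
 W_n=\kappa X^\star_{m,n}+\sum_{i=m+1}^nX^\star_{i,n},\qquad
 \kappa=\begin{cases}1&\text{(LCR)},\\ m&\text{(ECOMOR)}.\end{cases}
\]
Note that $W_n\le S_n$. For a finite index set $I$, we write $W(I)$ for the same function of $(X_i)_{i\in I}$.

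\begin{assumption}
We have $\Fb(x)>0$ for all $x$ and $\mu=\EE X<\infty$. The arrival epochs $0=\sigma_0<\sigma_1<\cdots$ have i.i.d.\ spacings with finite mean $1/\lambda$.
\end{assumption}

\begin{assumption}
Except in Proposition~\ref{prop:rv}(b), $c:=p-\lambda\mu>0$. We put $d=c/\lambda$.
\end{assumption}

Ruin by time $T$ means that $W_j>u+p\sigma_j$ for some $j\le N(T)$. Let $Y$ be the minimum of $m$ claims, independent of everything else, and define
\[
 H(x)=\PP(\kappa Y>x)=\Fb(x/\kappa)^m,\qquad U_k(t)=\EE\binom{N(t)}k .
\]
For Poisson arrivals, $U_k(t)=(\lambda t)^k/k!$. Limits are taken as $u\to\infty$ unless stated otherwise. A uniform relation $f\sim g$ means $|f-g|\le o(1)g$ with $o(1)$ free of the parameter, so both sides may vanish. The letter $C$ denotes constants that may change from line to line. For regular variation we use the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Section 1.5]{BGT}.

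\subsection{Preliminaries on long-tailed functions}

A positive function $G$ is \emph{long-tailed} if $G(x+y)\sim G(x)$ as $x\to\infty$ for each fixed $y$. We say that $F$ is long-tailed if $\Fb$ is. Call $G:\mathbb R\to(0,\infty)$ \emph{$k$-admissible} if it is bounded, non-increasing and long-tailed, and $\int_0^\infty t^{k-1}G(t)\,dt<\infty$. If $F$ is long-tailed then $H$ is $m$-admissible, because $t\Fb(t)$ is bounded. For $k$-admissible $G$ and $b>0$, set
\[
 \phi(u,n;b)=\sum_{l=k}^n\binom{l-1}{k-1}G(u+bl),\qquad \Phi(u,T)=\int_{[0,T]}G(u+ct)\,dU_k(t).
\]

\begin{lemma}[Properties of the approximations]\label{lem:phi}
The following hold uniformly in $n$ and $T$.
\begin{itemize}
\item[(a)] $\phi(u+y,n;b)\sim\phi(u,n;b)$ for fixed $y$. For each $\eta>0$ there is $C$ such that $\phi(u-y,n;b)\le Ce^{\eta y}\phi(u,n;b)$ for all $u$ and all $y\ge0$.
\item[(b)] $\phi(u,n;b)/\binom nk$ is at most $G(u)$ and is non-increasing in $n\ge k$.
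\item[(c)] If $b<b'$, then $\phi(u,n;b')\le\phi(u,n;b)\le(1+o(1))(b'/b)^k\phi(u,n;b')$.
\item[(d)] $\EE\phi(u,N(T);d)\sim\Phi(u,T)$.
\end{itemize}
Moreover, as $\min(u,T)\to\infty$,
\begin{equation}\label{eq:poisson}
 \Phi(u,T)\sim\frac{\lambda^k}{(k-1)!}\int_0^Tt^{k-1}G(u+ct)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Part (a) holds for $G$ itself, since $G$ is bounded and $G(x-1)\le e^\eta G(x)$ for large $x$. The ratio in (b) is a weighted average of a non-increasing sequence.

For the rest we may replace $G$ by its linear interpolation between integers, which is asymptotically equal to it. Let $\PP(V_u>y)=G(u+y)/G(u)$ for $y\ge0$. Then $V_u\to\infty$ in probability, and
\[
 \phi(u,n;b)=G(u)\,\EE\binom{n\wedge\lfloor V_u/b\rfloor}k,\qquad \Phi(u,T)=G(u)\,\EE U_k(T\wedge V_u/c).
\]
If $f,g\ge0$, $f$ is non-decreasing and $f\le Cg$ on $[s_0,\infty)$, then
\[
 \EE f(V_u)\le\EE[f(V_u)\mid V_u\ge s_0]\le C\,\EE g(V_u)/\PP(V_u\ge s_0).
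\]
So it suffices to compare the functions under the expectations at large arguments $s$. For (c), use $\binom{n\wedge\lfloor s/b\rfloor}k\le(1+o(1))(b'/b)^k\binom{n\wedge\lfloor s/b'\rfloor}k$ as $s\to\infty$.

For (d) we need $\EE\binom{N(T)\wedge\lfloor s/d\rfloor}k\sim U_k(T\wedge s/c)$ as $s\to\infty$, uniformly in $T$. If also $T\to\infty$, both sides are equivalent to $\lambda^k(T\wedge s/c)^k/k!$, because $N(t)/t\to\lambda$ in every $L^q$ with $q<\infty$. This also gives \eqref{eq:poisson}. If $T\le T_0$ and $s\ge cT_0$, the renewal property at $\sigma_k$ bounds the difference of the two sides by
\[
 \PP(\sigma_k\le T)\,\EE\Big[\binom{k+N(T_0)}k;\ k+N(T_0)>\lfloor s/d\rfloor\Big]=o(1)\,U_k(T).\qedhere
\]
\end{proof}

\subsection{Reduction to discrete time}

Splitting off the fluctuations of the arrivals is a standard device; compare \cite{JZ,K18}. For $\eps>0$ let
\[
 D^-=\sup_{j\ge0}\{(p/\lambda-\eps)j-p\sigma_j\},\qquad D^+=\sup_{j\ge0}\{p\sigma_j-(p/\lambda+\eps)j\}.
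\]
Both are suprema of random walks with negative drift, so both are finite. The steps of the first walk are bounded above, so $\EE e^{2\eta D^-}<\infty$ for some $\eta>0$.

\begin{lemma}[Fluctuations of the arrivals]\label{lem:arr}
Fix $k$, $\eps$ and this $\eta$. There are numbers $\delta_K\to0$, as $K\to\infty$, such that
\[
 \EE\big[Ze^{\eta D^-};\ D^-+D^+>K\big]\le\delta_K\,\EE Z
\]
for all $Z=\binom{N(T)\wedge n}k$ with $T<\infty$ and $k\le n\le\infty$, and for all $Z=\phi(u,N(T);b)$ with $T<\infty$.
\end{lemma}

\begin{proof}
By Abel summation, variables of the second kind are non-negative linear combinations of those of the first kind. So consider the first kind, and choose $T_0$ with $\PP(\sigma_k\le T_0)>0$.

Let $T\ge T_0$ and $s=\lambda T\wedge n$. The $L^q$ convergence of $N(t)/t$ gives $\EE Z^2\le Cs^{2k}$ and $\EE Z\ge s^k/C$, and the Cauchy--Schwarz inequality applies.

Let $T\le T_0$. Then $Z=0$ unless $\sigma_k\le T$, and $\EE Z\ge\PP(\sigma_k\le T)$. On $\{\sigma_k\le T\}$ we have $Z\le\binom{k+\tilde N(T_0)}k$, $D^-\le pk/\lambda+\tilde D^-$ and $D^+\le pT_0+\tilde D^+$. Here tildes refer to the process restarted at $\sigma_k$, which is independent of $\sigma_k$. Cauchy--Schwarz for the restarted process finishes the proof.
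\end{proof}

The ruin probability in discrete time is
\[
 \pi(u,n;b)=\PP\big(W_j>u+(\mu+b)j\text{ for some }m\le j\le n\big).
\]
Conditioning on the arrivals gives, for $0<\eps<d$,
\begin{equation}\label{eq:sandwich}
 \EE\pi(u+D^+,N(T);d+\eps)\le\psi(u,T)\le\EE\pi(u-D^-,N(T);d-\eps).
\end{equation}

\begin{lemma}[Reduction]\label{lem:red}
For $m\le k\le k_1$, let $G_k$ be $k$-admissible, with associated $\phi_k$ and $\Phi_k$. Suppose that for every $b>0$ we have $\pi(u,n;b)\sim\sum_k\phi_k(u,n;b)$ uniformly in $n\ge m$. Then $\psi(u,T)\sim\sum_k\Phi_k(u,T)$ uniformly in $T\in(0,\infty]$.
\end{lemma}

\begin{proof}
By monotone convergence it suffices to treat finite $T$. We have $\pi(x,n;b)\le C\sum_k\phi_k(x,n;b)$ for all real $x$. Indeed, for large $x$ this follows from the hypothesis, and otherwise from $\phi_m(x,n;b)\ge G_m(x+bm)$.

Split the expectations in \eqref{eq:sandwich} according to whether $D^-+D^+\le K$. Lemmas~\ref{lem:phi}(a) and~\ref{lem:arr} give, with $C$ independent of $K$,
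\[
 (1-\delta_K-o(1))\sum_k\EE\phi_k(u,N(T);d+\eps)\le\psi(u,T)\le(1+C\delta_K+o(1))\sum_k\EE\phi_k(u,N(T);d-\eps).
\]
Apply Lemma~\ref{lem:phi}(c,d), and let $K\to\infty$ and then $\eps\to0$.
\end{proof}

\section{Main results}\label{sec:main}

The validity of the approximation by $m=r+1$ big claims depends on the effect of one additional claim. Define
\[
 q(x,v)=\PP\big(W_{m+1}>x+v,\ X^\star_{m+1,m+1}>v\big),
\]
and consider the condition
\begin{equation}\label{eq:C}
 \frac{v\,q(x,v)}{\Fb(x/\kappa)^{r+1}}\longrightarrow0\qquad\text{as }\min(x,v)\to\infty.\tag{C}
\end{equation}
It involves only $F$, $r$ and the treaty.

\begin{theorem}\label{thm:main}
Fix $r\ge0$ and one of the two treaties. The relation
\begin{equation}\label{eq:main}
 \psi(u,T)\sim\int_{[0,T]}\Fb\Big(\frac{u+ct}\kappa\Big)^{r+1}dU_{r+1}(t),\qquad\text{uniformly in }T\in(0,\infty],
\end{equation}
holds for all renewal arrivals and all premium rates with $c>0$ if and only if $F$ is long-tailed and satisfies \eqref{eq:C}. If $F$ is long-tailed and violates \eqref{eq:C}, then \eqref{eq:main} fails in every one of these models.
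\end{theorem}

Let $\Lambda=-\log\Fb$. We say that $F$ has hazard rate $h$ if $\Lambda$ is absolutely continuous on some half-line, with derivative $h$ there. For $\beta\in(0,1)$ and $k\ge m$ put
\[
 w_k=\kappa+k-m,\qquad \gamma_k=k\,w_k^{-\beta},
\]
and let $k^*$ be the largest minimiser of $\gamma_k$. Thus $k$ claims of size $x/w_k$ cost the insurer $x$. The derivative of $\gamma_k$ in $k$ has the sign of $(1-\beta)k-(m-\kappa)$, so $\gamma_m\ge\dots\ge\gamma_{k^*}$. Under ECOMOR, or if $r=0$, we have $k^*=m$. Under LCR, $k^*=m$ if and only if $2^\beta<(r+2)/(r+1)$.

\begin{theorem}\label{thm:weibull}
Let $F$ have a hazard rate that is regularly varying with index $\beta-1$, where $0<\beta<1$. Then, uniformly in $T\in(0,\infty]$,
\[
 \psi(u,T)\sim\sum_{k=r+1}^{k^*}\mathcal C_k\int_{[0,T]}\Fb\Big(\frac{u+ct}{w_k}\Big)^{k}dU_k(t),
\]
where $\mathcal C_{r+1}=1$ and $\mathcal C_k=\binom{k-1}r\big(\frac{k-r}r\big)^{k-r-1}$ for $r+1<k\le k^*$.
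\end{theorem}

By Lemma~\ref{lem:red}, the asymptotics need only be proved for $\pi$. One lower bound serves both theorems, while the upper bounds are different.

\subsection{Proof of Theorem~\ref{thm:main}}

In this subsection, $\phi$ and $\Phi$ refer to $k=m$ and $G=H$.

We first build disjoint events on which ruin occurs. For $\eps\in(0,\mu)$ and $K>0$ let
\[
 \Omega=\{X_j\le K+\eps j\text{ and }S_j\ge(\mu-\eps)j-K\text{ for all }j\ge1\}.
\]
By the strong law, $\omega_K:=\PP(\Omega)\to1$ as $K\to\infty$. For an index set $I$ of size $k\ge m$, let $\Omega^I$ be this event for the sequence from which the claims in $I$ have been deleted. Put
\[
 B_I(x,v)=\Big\{W(I)>x,\ \min_{i\in I}X_i>v\Big\}\cap\Omega^I .
\]
This event has probability $\omega_K\PP(W_k>x,X^\star_{k,k}>v)$. If $j\ge\max I$ and $v\ge K+\eps j$, then on $B_I(x,v)$ the claims in $I$ are the largest among the first $j$, and
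\begin{equation}\label{eq:B}
 I=\{i:X_i>K+\eps i\},\qquad W_j>x+(\mu-\eps)(j-k)-K .
\end{equation}
The first identity shows that such events are disjoint for different $I$. Write
\[
 H_k^\delta(x)=\PP(W_k>x,\ X^\star_{k,k}>\delta x),
\]
and note that $H_m^\delta=H$ on $(0,\infty)$ if $\delta\le1/\kappa$.

\begin{lemma}[Lower bound]\label{lem:low}
Let $\delta>0$. For $m\le k\le k_1$, suppose that $H_k^\delta(x)\sim G_k(x)$ as $x\to\infty$, with $G_k$ being $k$-admissible. Then, for each $b>0$, $\pi(u,n;b)\ge(1-o(1))\sum_k\phi_k(u,n;b)$ uniformly in $n$.
\end{lemma}

\begin{proof}
Take $\eps\le\delta b$ and $u\ge K/\delta$. For $I\subset\{1,\dots,n\}$ with $m\le|I|\le k_1$, put $x_I=u+K+|I|\mu+(b+\eps)\max I$. By \eqref{eq:B} with $j=\max I$, the events $B_I(x_I,\delta x_I)$ are disjoint and imply $W_j>u+(\mu+b)j$. Hence
\begin{equation}\label{eq:low}
 \pi(u,n;b)\ge\omega_K\sum_{k=m}^{k_1}\sum_{l=k}^n\binom{l-1}{k-1}H_k^\delta\big(u+K+k\mu+(b+\eps)l\big).
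\end{equation}
Apply Lemma~\ref{lem:phi}(a,c), and let $K\to\infty$ and then $\eps\to0$.
\end{proof}

The next lemma is the main step. It controls the claims outside the $m$ largest ones, and it uses the fact that none of them exceeds the $m$th largest.

\begin{lemma}[Upper bound]\label{lem:up}
If $F$ is long-tailed and satisfies \eqref{eq:C}, then for each $b>0$ we have $\pi(u,n;b)\le(1+o(1))\phi(u,n;b)$ uniformly in $n\ge m$.
\end{lemma}

\begin{proof}
\emph{Step 1: cycles.} Fix $\eps\in(0,b/3)$ and put $b'=b-2\eps>\eps$. Following \cite{Z}, let
\[
 \tau=\inf\{j\ge1:S_j>(\mu+\eps)j+K\},\qquad \rho=\PP(\tau<\infty)>0 .
\]
Since $\rho\to0$ as $K\to\infty$, we may assume $\rho\le1/4$. On $\{\tau<\infty\}$ put $\xi=X_\tau$ and $\chi=(K+\xi-\eps\tau)^+$. The walk $S_j-(\mu+2\eps)j$ is at most $K$ for $j<\tau$ and at most $\chi$ for $j=\tau$. Restarting after each such cycle gives i.i.d.\ triples $(\tau_i,\xi_i,\chi_i)$, up to the first infinite $\tau_i$. If exactly $\nu$ cycles are complete at time $j$, then
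\[
 S_j-(\mu+2\eps)j\le K+\chi_1+\dots+\chi_\nu .
\]
Define
\[
 P_\nu(x)=\PP\big(\kappa Y+\chi_1+\dots+\chi_\nu>x;\ \tau_i\le n\text{ and }\xi_i\le Y\text{ for all }i\le\nu\big),
\]
so that $P_0=H$ and $P_\nu\le\rho^\nu$.

Suppose that $W_j>u+(\mu+b)j$ with $m\le j\le n$. Let $I$ index $m$ largest claims among the first $j$, and put $l=\max I\le j$. Apply the cycle bound to the sequence with $I$ deleted, whose first $j-m$ terms are at most $\min_{i\in I}X_i$. A union bound over $I$ and $\nu$ gives
\begin{equation}\label{eq:union}
 \pi(u,n;b)\le\sum_{l=m}^n\binom{l-1}{m-1}\sum_{\nu\ge0}P_\nu(u-K+b'l).
\end{equation}
We estimate averages of $P_\nu$ over windows of length $\Delta=b'n$. Put
\[
 \Pi_\nu(x)=\int_0^\Delta P_\nu(x+t)\,dt,\qquad \tilde\Pi(x;z,y)=\int_0^\Delta\PP(Y\ge z,\ \kappa Y>x+t-y)\,dt .
\]

\emph{Step 2: one cycle.} We claim that there is $x_0\ge K$, independent of $n$, such that
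\begin{equation}\label{eq:one}
 \EE\big[\tilde\Pi(x;\xi,\chi);\ \tau\le n\big]\le2\rho\,\Pi_0(x),\qquad x\ge x_0 .
\end{equation}
By \eqref{eq:C} we can choose $\eta>0$ and $A$ such that
\[
 vq(x,v)\le\eta H(x)\quad\text{for }x,v\ge A,\qquad \frac2\eps\int_A^\infty\Fb(y)\,dy+\frac{4\eta}\eps\le\frac\rho2 .
\]
Let $x_1=x-K-A\ge A$. The event $\{\xi\le A+\eps\tau\}$ contributes at most $\rho\,\Pi_0(x_1)$ to the left side of \eqref{eq:one}. The rest is at most
\[
 \sum_{j=1}^n\int_0^\Delta\PP\big(A+\eps j<X\le Y,\ \kappa Y+X>x-K+t+\eps j\big)\,dt .
\]
Put $v=(t+\eps j)/2$ and split this probability in two.

The part with $X\le v$ is at most $\Fb(A+\eps j)H(x_1+t/2)$. Its total contribution is therefore at most $(2/\eps)\,\Pi_0(x_1)\int_A^\infty\Fb(y)\,dy$.

On the part with $X>v$ we have $v\vee A<X\le Y$ and $\kappa Y+X>(x_1+v)+(v\vee A)$. Its probability is at most $q(x_1+v,v\vee A)\le\eta f(v)$, where $f(v)=H(x_1+v)/v$. As $f$ is decreasing and $\eps n\le\Delta$,
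\[
 \sum_{j=1}^n\int_0^\Delta f\Big(\frac{t+\eps j}2\Big)dt\le\frac1\eps\int_0^\Delta\!\!\int_0^\Delta f\Big(\frac{t+s}2\Big)ds\,dt\le\frac4\eps\int_0^\Delta vf(v)\,dv=\frac4\eps\,\Pi_0(x_1).
\]
The three contributions add up to at most $\frac32\rho\,\Pi_0(x_1)$. Since $H$ is long-tailed, \eqref{eq:one} follows.

\emph{Step 3: many cycles.} Let $g_\nu(x)=\sup_n\sup_{w\ge x}\Pi_\nu(w)/\Pi_0(w)$, so that $g_0=1$. For $\nu\ge1$ and $x\ge x_0$, condition in $\Pi_\nu(x)$ on the last cycle, with $(\xi_\nu,\chi_\nu)=(z,y)$. Put $w=\max(x-y,\kappa z)$. Since $y\le K+z$, we have $w\ge(x-K)/2$.

If $x+t-y<\kappa z$, the conditional probability is at most
\[
 \rho^{\nu-1}\PP(Y\ge z)=\rho^{\nu-1}\PP(Y\ge z,\ \kappa Y>x+t-y).
\]
For the other $t\in[0,\Delta]$ we have $x+t-y\in[w,w+\Delta]$, so they contribute at most $\Pi_{\nu-1}(w)$. Also $\Pi_0(w)\le\tilde\Pi(x;z,y)$, because $\kappa Y>w+t$ implies both $Y\ge z$ and $\kappa Y>x+t-y$. Hence \eqref{eq:one} yields
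\begin{equation}\label{eq:rec}
 g_\nu(x)\le2\rho^\nu+2\rho\,g_{\nu-1}\big((x-K)/2\big),\qquad x\ge x_0 .
\end{equation}

For $0\le x\le x_0$ we have $\Pi_\nu(x)\le x_0\rho^\nu+\Pi_\nu(x_0)$ and $\Pi_0(x)\ge\Pi_0(x_0)\ge b'H(x_0+b')$. Together with \eqref{eq:rec}, this gives $g_\nu(0)\le C\rho^\nu+2\rho g_{\nu-1}(0)$, and so $g_\nu(0)\le(C+1)(2\rho)^\nu$. Letting $x\to\infty$ in \eqref{eq:rec} gives in the same way $g_\nu(\infty)\le3(2\rho)^\nu$. By dominated convergence, $\sum_{\nu\ge1}g_\nu(x)$ has a limit of at most $12\rho$. Thus $P_*=\sum_{\nu\ge1}P_\nu$ satisfies
\begin{equation}\label{eq:window}
 \int_0^\Delta P_*(x+t)\,dt\le13\rho\int_0^\Delta H(x+t)\,dt
\end{equation}
for all large $x$ and all $n$.

\emph{Step 4: the weights.} The weights in \eqref{eq:union} are non-decreasing in $l$, so $\binom{l-1}{m-1}=\sum_{s=0}^{l-1}a_s$ with $a_s\ge0$. Put $u'=u-K$. By monotonicity and \eqref{eq:window} at the points $x=u'+b's$,
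\begin{align*}
 \sum_{l=m}^n\binom{l-1}{m-1}P_*(u'+b'l)&=\sum_{s<n}a_s\sum_{l=s+1}^nP_*(u'+b'l)\le13\rho\sum_{s<n}a_s\sum_{l=s+1}^{s+n}H(u'-b'+b'l)\\
 &\le13\rho\,\phi(u'-b',2n;b')\le13\rho\binom{2m}m\phi(u'-b',n;b').
\end{align*}
The last step uses Lemma~\ref{lem:phi}(b). By \eqref{eq:union} and Lemma~\ref{lem:phi}(a,c),
\[
 \limsup_{u\to\infty}\sup_{n\ge m}\frac{\pi(u,n;b)}{\phi(u,n;b)}\le\Big(1+13\rho\binom{2m}m\Big)\Big(\frac b{b'}\Big)^m .
\]
Let $K\to\infty$ and then $\eps\to0$.
\end{proof}

Lemmas~\ref{lem:low}, \ref{lem:up} and~\ref{lem:red} prove the sufficiency in Theorem~\ref{thm:main}. We turn to the converse.

\begin{lemma}[Necessity]\label{lem:nec}
If $F$ is long-tailed and violates \eqref{eq:C}, then $\liminf\psi(u,T)/\Phi(u,T)>1$ along some sequence of pairs $(u,T)$ with $u\to\infty$.
\end{lemma}

\begin{proof}
There are $\eta>0$ and a sequence of pairs $(u,v)$, with $u,v\to\infty$, such that $vq(u,v)\ge\eta H(u)$. All limits below are along this sequence. Put $T=v/(2p)$. Fix $K$ and $0<\eps<\min(1/2,\mu,d/\kappa)$, and put $b=d+\eps$ and $n=\lfloor(1-\eps)\lambda T\rfloor$. Eventually $v\ge K+(\mu+b)n$.

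Consider the events $B_I(u+v,v)$ with $I\subset\{1,\dots,n\}$ and $|I|=m+1$. Each implies $W_n>u+K+(\mu+b)n$. By \eqref{eq:B}, they are disjoint from each other and from the events used in \eqref{eq:low} with $k_1=m$ and $\delta=1/\kappa$. Therefore
\[
 \pi(u+K,n;b)\ge\omega_K\Big[\phi(u+2K+m\mu,n;d+2\eps)+\binom n{m+1}q(u,v)\Big].
\]
By Lemma~\ref{lem:phi}(b), eventually
\[
 \binom n{m+1}q(u,v)\ge\frac{\eta(n-m)}{(m+1)v}\binom nmH(u)\ge\eta'\phi(u,n;d),\qquad\eta'=\frac{\eta\lambda}{5p(m+1)}.
\]
Next, \eqref{eq:sandwich} gives $\psi(u,T)\ge\PP(D^+\le K,N(T)\ge n)\,\pi(u+K,n;b)$, and $\PP(N(T)\ge n)\to1$. Finally, Lemma~\ref{lem:phi}(b,d) gives
\[
 \Phi(u,T)\le(1+o(1))\,\phi(u,n;d)\,\EE\Big[1\vee\frac{\binom{N(T)}m}{\binom nm}\Big]\sim(1-\eps)^{-m}\phi(u,n;d).
\]
With Lemma~\ref{lem:phi}(a,c) we obtain
\[
 \liminf\frac{\psi(u,T)}{\Phi(u,T)}\ge\PP(D^+\le K)\,\omega_K(1-\eps)^m\Big[\Big(\frac d{d+2\eps}\Big)^m+\eta'\Big].
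\]
The right side tends to $1+\eta'$ as $K\to\infty$ and then $\eps\to0$.
\end{proof}

It remains to show that $F$ is long-tailed if \eqref{eq:main} holds in all models. Take $\sigma_j=j$ and $T=m$. Then \eqref{eq:main} reads $H(u+pm)\sim H(u+pm-\mu m)$, and monotonicity shows that $F$ is long-tailed. This proves Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:weibull}}

Now $\Lambda(x)\sim xh(x)/\beta$ is regularly varying with index $\beta$. For $m\le k\le k^*$ put $G_k(x)=\mathcal C_k\Fb(x/w_k)^k$. This function is $k$-admissible, and $\log G_k(x)\sim-\gamma_k\Lambda(x)$. We first study a fixed number of big claims.

\begin{lemma}[Calculation of the pre-constants]\label{lem:static}
Let $\delta>0$ and $x\to\infty$.
\begin{itemize}
\item[(a)] If $m\le k\le k^*$ and $\delta<1/w_k$, then $H_k^\delta(x)\sim G_k(x)$.
\item[(b)] If $k>k^*$, then $\limsup\log H_k^\delta(x)/\Lambda(x)<-\gamma_{k^*}$.
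\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbf y=(X^\star_{m,k},\dots,X^\star_{k,k})/x$ and $\mathcal J(y)=my_m^\beta+\sum_{i>m}y_i^\beta$. For $y$ with positive coordinates,
\[
 \PP(\mathbf y_i>y_i\text{ for all }i)\le k!\,\Fb(xy_m)^m\prod_{i>m}\Fb(xy_i)=e^{-(\mathcal J(y)+o(1))\Lambda(x)}.
\]
Also $\PP(\mathbf y_m>L)\le k\Fb(Lx)$. Covering compact sets by finitely many orthants, we get
\begin{equation}\label{eq:ld}
 \limsup\log\PP(\mathbf y\in E)/\Lambda(x)\le-\inf_E\mathcal J
\end{equation}
for every closed subset $E$ of
\[
 E_0=\Big\{y_m\ge\dots\ge y_k\ge\delta,\ \kappa y_m+\sum_{i>m}y_i\ge1\Big\}.
\]
The infimum is attained, since $\mathcal J$ is continuous and tends to infinity.

For $m\le l\le k$, let $e_l$ have coordinates $1/w_l$ in positions $m,\dots,l$ and $0$ elsewhere. Then $\mathcal J(e_l)=\gamma_l$. Each $y\in E_0$ equals $\sum_lt_le_l$ with $t_l\ge0$, $t_k>0$ and $\sum_lt_l\ge1$. As $\mathcal J$ is homogeneous and strictly concave, $\mathcal J(y)>\min_{l\le k}\gamma_l$ unless $y=e_k$. If $k>k^*$, then also $\mathcal J(e_k)>\gamma_{k^*}$, and \eqref{eq:ld} proves (b). If $k\le k^*$, then $\min_{l\le k}\gamma_l=\gamma_k$. So the part of $E_0$ outside any fixed neighbourhood of $e_k$ has probability $o(G_k(x))$.

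Part (a) is trivial for $k=m$. Let $m<k\le k^*$, which forces $\kappa=1$ and $r\ge1$. Put $x_*=x/w_k$ and $z_i=\Lambda(X^\star_{i,k})-\Lambda(x_*)$ for $m\le i\le k$. In the region where $\mathbf y$ is near $e_k$, the vector $z$ has density
\[
 \frac{k!}{r!}\,\Fb(x_*)^ke^{-\ell(z)},\qquad \ell(z)=rz_m+\sum_{i=m}^kz_i,\qquad z_m>\dots>z_k .
\]
The event $W_k>x$ is $\sum_{i\ge m}(X^\star_{i,k}-x_*)>0$. Write $h(x_*)(X^\star_{i,k}-x_*)=z_i(1+\theta_i)$. By uniform convergence, $\theta_i\to0$ for fixed $z$. Moreover, given $\eta>0$, we have $|\theta_i|\le\eta$ throughout a small enough neighbourhood of $e_k$ when $x$ is large. There, $W_k>x$ implies $\sum z_i\ge-\eta\sum|z_i|$.

The form $\ell$ is strictly positive, except at the origin, on the closed cone
\[
 \mathcal K=\Big\{z_m\ge\dots\ge z_k,\ \sum z_i\ge0\Big\}.
\]
By compactness the same holds on $\{z_m\ge\dots\ge z_k,\ \sum z_i\ge-\eta\sum|z_i|\}$ for small $\eta$, so $e^{-\ell}$ is integrable there. Dominated convergence gives
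\[
 H_k^\delta(x)\sim\frac{k!}{r!}\,\Fb(x_*)^k\int_{\mathcal K}e^{-\ell(z)}\,dz .
\]
Substitute $s_l=z_l-z_{l+1}\ge0$ for $l<k$, and $s_k=z_k$. Then $\ell=\sum_lls_l$ and $\sum_iz_i=\sum_lw_ls_l$. Integrating over $s_k$ first, we find
\[
 \int_{\mathcal K}e^{-\ell(z)}\,dz=\frac1k\prod_{l=m}^{k-1}\Big(l-\frac{kw_l}{w_k}\Big)^{-1}=\frac1k\prod_{l=m}^{k-1}\frac{k-r}{r(k-l)}=\frac{r!}{k!}\,\mathcal C_k .\qedhere
\]
\end{proof}

Lemma~\ref{lem:low} now gives the required lower bound for $\pi$. By Lemma~\ref{lem:red}, the next result completes the proof of Theorem~\ref{thm:weibull}.

\begin{lemma}[Upper bound for Weibull-type claims]
For each $b>0$ we have, uniformly in $n\ge m$,
\[
 \pi(u,n;b)\le(1+o(1))\sum_{k=m}^{k^*}\phi_k(u,n;b).
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,b/2)$, and put $b'=b-\eps$, $\theta(y)=\Lambda(y)/(2y)$ and
\[
 M(y)=\sup_{j\ge0}\sum_{i=1}^j\big(X_i\mathbf 1_{\{X_i\le y\}}-\mu-\eps\big)\le M(\infty)<\infty .
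\]
By Potter's bounds, $\theta(y)z\le1+\frac34\Lambda(z)$ for $0\le z\le y$ and large $y$. Also $\EE[Xe^{3\Lambda(X)/4}]<\infty$. Dominated convergence therefore gives $(\EE e^{\theta(y)X\mathbf 1_{\{X\le y\}}}-1)/\theta(y)\to\mu$. So for large $y$ the exponential of $\theta(y)$ times the above walk is a supermartingale, and
\begin{equation}\label{eq:lund}
 \PP(M(y)>z)\le e^{-\theta(y)z},\qquad z\ge0 .
\end{equation}
Call a quantity \emph{negligible} if it is $O(e^{-\gamma\Lambda(u)})$ for some $\gamma>\gamma_m$. It is then $o(\phi_m(u,n;b))$ uniformly in $n\ge m$, and it stays negligible when multiplied by a power of $u$.

\emph{Late ruin.} By \eqref{eq:lund}, for large $j$,
\[
 \PP(S_j>(\mu+b)j)\le j\Fb(j)+e^{-b\Lambda(j)/4}.
\]
Since $W_j\le S_j$ and $\Lambda(Lu)\sim L^\beta\Lambda(u)$, we can fix $L$ so that ruin at a time $j>Lu$ has negligible probability.

\emph{The truncation level.} There is $C_1\ge\gamma_m$ such that, for large $u$, all $x\ge u/2$ and $m\le k\le k^*$,
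\begin{equation}\label{eq:slope}
 \max\Big\{\frac k{w_k}h\Big(\frac x{w_k}\Big),\ 2\gamma_mh(x)\Big\}\le C_1\frac{\Lambda(u)}u .
\end{equation}
As $\theta(\delta u)\sim\delta^{\beta-1}\Lambda(u)/(2u)$, we can fix $\delta<1/(2w_{k^*})$ such that $\theta(\delta u)\ge3C_1\Lambda(u)/u$ for large $u$. Put $M=M(\delta u)$ and $\zeta_u=\exp(C_1M\Lambda(u)/u)$. By \eqref{eq:lund}, $\PP(M>u/2)$ is negligible and $\EE\zeta_u^2\le3$. Since $M\le M(\infty)$, we have $\zeta_u\to1$ a.s. Hence $\EE\zeta_u\to1$.

Call a claim big if it exceeds $\delta u$. Fix $k_2>k^*$ with $k_2\delta^\beta>\gamma_m$. The probability of $k_2$ or more big claims by time $Lu$ is at most $(Lu\Fb(\delta u))^{k_2}$, which is negligible.

\emph{Early ruin.} Suppose that $W_j>u+(\mu+b)j$ with $j\le n\wedge Lu$. Let $I$ index the big claims among the first $j$; we may assume $|I|<k_2$. Let $M^I$ be the version of $M$ for the sequence with $I$ deleted. There are polynomially many possible sets $I$, so we may also assume $M^I\le u/2$. The other claims up to time $j$ sum to at most $M^I+(\mu+\eps)j$.

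If $|I|<m$, then $W_j\le\kappa\delta u+M^I+(\mu+\eps)j$, which excludes ruin. So $|I|\ge m$, and $W(I)>u+b'\max I-M^I$. With $\delta'=\delta/(1+bL)$, a union bound shows that up to negligible terms
\[
 \pi(u,n;b)\le\sum_{k=m}^{k_2-1}\ \sum_{k\le l\le n\wedge Lu}\binom{l-1}{k-1}\,\EE\big[H_k^{\delta'}(u+b'l-M);\ M\le u/2\big].
\]
For $k\le k^*$, Lemma~\ref{lem:static}(a) and \eqref{eq:slope} bound the expectation by $(1+o(1))G_k(u+b'l)\,\EE\zeta_u$. For $k>k^*$, Lemma~\ref{lem:static}(b) and \eqref{eq:slope} bound it by $e^{-\gamma\Lambda(u)}\EE\zeta_u$, for some $\gamma\in(\gamma_{k^*},2\gamma_m]$. Terms of the latter kind occur only if $n>k^*$, and their sum is then $o(G_{k^*}(u+bk^*))=o(\phi_{k^*}(u,n;b))$. Thus
\[
 \pi(u,n;b)\le(1+o(1))\sum_{k=m}^{k^*}\phi_k(u,n;b').
\]
Apply Lemma~\ref{lem:phi}(c) and let $\eps\to0$.
\end{proof}

\section{Examples and numerical values}\label{sec:ex}

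Recall that $F$ is \emph{strong subexponential} if $\int_0^x\Fb(x-y)\Fb(y)\,dy\sim2\mu\Fb(x)$. Such an $F$ is long-tailed \cite[Chapter 3]{FKZ}. Consequently,
\[
 \lim_{B\to\infty}\limsup_{x\to\infty}\int_B^{x-B}\frac{\Fb(x-y)\Fb(y)}{\Fb(x)}\,dy=0 .
\]

\begin{proposition}\label{prop:ex}
Condition \eqref{eq:C}, and hence \eqref{eq:main}, holds in each of the following cases.
\begin{itemize}
\item[(a)] $F$ is long-tailed and $\Fb(x/2)=O(\Fb(x))$. This includes regular variation.
\item[(b)] $F$ has a hazard rate that is regularly varying with index $-1$. This includes the lognormal distribution.
\item[(c)] $F$ is strong subexponential, and either $r=0$, or the treaty is ECOMOR and $\Lambda$ is eventually concave.
\end{itemize}
\end{proposition}

\begin{proof}
In each case $F$ is long-tailed. Put $x'=x/(\kappa+1)$ and $J_B(x)=\int_B^{x'}\Fb(y)H(x-y)\,dy$. We first show that \eqref{eq:C} follows from
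\begin{equation}\label{eq:S}
 \lim_{B\to\infty}\limsup_{x\to\infty}J_B(x)/H(x)=0 .
\end{equation}
We have $q\le(m+1)\tilde q$, where $\tilde q(x,v)=\PP(v<X\le Y,\ \kappa Y+X>x+v)$. Monotonicity in $v$, Fubini's theorem and the substitution $y=X-s$ give
\[
 \frac v2\,\tilde q(x,v)\le\int_{v/2}^\infty\tilde q(x,s)\,ds\le\int_0^\infty\Fb(y+v/2)\,H\big((x-y)\vee\kappa y\big)\,dy .
\]
The ranges $y\le B$ and $y\ge x/\kappa$ contribute $o(H(x))$ as $\min(x,v)\to\infty$. The range $[B,x']$ contributes at most $J_B(x)$. On $[x',x/\kappa]$, substituting $\kappa y=x-s$ gives the bound $B\Fb(x')H(x-B)+J_B(x)$. So \eqref{eq:S} suffices.

In case (a), $H(x-y)\le CH(x)$ for $y\le x'$, and \eqref{eq:S} follows.

In case (b), for large $B$ and $B\le y\le x'$ we have $H(x-y)/H(x)\le e^{Cyh(x)}\le e^{2Cyh(y)}$. Also $\Lambda(y)-\Lambda(y/L)\sim yh(y)\log L$. If $\log L>2C$, it follows that $J_B(x)/H(x)\le\int_B^\infty\Fb(y/L)\,dy$ for large $B$.

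In case (c), $\kappa=m$. Put $z=x/m$. For $y\le x'$ and large $x$, concavity gives $m(\Lambda(z)-\Lambda(z-y/m))\le\Lambda(z)-\Lambda(z-y)$, and for $m=1$ this is trivial. Hence $J_B(x)/H(x)\le\int_B^{z-B}\Fb(z-y)\Fb(y)\,dy/\Fb(z)$ for large $x$.
\end{proof}

For $r=0$, case (c) recovers the uniform asymptotics of \cite{K02,K18}. The theorem of \cite{ACVZ} also allows a negative $c$, and the next result extends that case too.

\begin{proposition}\label{prop:rv}
Let $\Fb$ be regularly varying with index $-\alpha<-1$.
\begin{itemize}
\item[(a)] If $c>0$, then \eqref{eq:main} holds, and
\[
 \psi(u,\infty)\sim\kappa^{m\alpha}\,\frac{\Gamma(m\alpha-m)}{\Gamma(m\alpha)}\Big(\frac{\lambda u\Fb(u)}c\Big)^m .
\]
\item[(b)] If $c\le0$, $\theta>0$ and $1+c\theta>0$, then $\psi(u,T)\sim U_m(T)H(u+cT)$ uniformly in $T\in(0,\theta u]$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:ex}(a), \eqref{eq:poisson}, Potter's bounds and the beta integral.

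For (b), let $\eps>0$ be small. Ruin by time $T$ implies ruin by time $T$ in the model with premium rate $\lambda\mu+\eps$ and capital $u+(c-\eps)T$. So (a) gives
\[
 \psi(u,T)\le(1+o(1))\,U_m(T)\,H(u+cT-\eps\theta u).
\]
For the lower bound put $x=u+cT+(\lambda\theta+\mu+1)\eps u$, and condition on $N(T)=n$ with $|n-\lambda T|\le\eps u$. For large $u$, \eqref{eq:B} with $j=n$ applies to the events $B_I(x,x/\kappa)$ with $I\subset\{1,\dots,n\}$ and $|I|=m$. They are disjoint and imply $W_n>u+pT$. Hence
\[
 \psi(u,T)\ge\omega_KH(x)\,\EE\Big[\binom{N(T)}m;\ |N(T)-\lambda T|\le\eps u\Big].
\]
Define $D^\pm$ with a sufficiently small parameter. For fixed $K'$ and large $u$, the event $D^-+D^+\le K'$ then implies $|N(T)-\lambda T|\le\eps u$ for all $T\le\theta u$. Lemma~\ref{lem:arr} does not depend on the sign of $c$, and it shows that the last expectation is uniformly equivalent to $U_m(T)$. Let $K\to\infty$ and $\eps\to0$, using the regular variation of $H$.
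\end{proof}

Taking $u=an$ and $T=n$, with $a>0$ and $a+c>0$, we obtain
\[
 \frac{\psi(an,n)}{\kappa^{m\alpha}(\lambda n\Fb(n))^m}\longrightarrow
 \begin{cases}\dfrac1{r!}\displaystyle\int_0^1t^r(a+ct)^{-m\alpha}\,dt,&c>0,\\[3mm] (a+c)^{-m\alpha}/m!,&c\le0.\end{cases}
\]
For Poisson arrivals this is the main theorem of \cite{ACVZ}.

Next let $\Fb(x)=e^{-x^\beta}$ with $0<\beta<1$. Theorem~\ref{thm:weibull}, \eqref{eq:poisson} and Laplace's method give
\[
 \psi(u,\infty)\sim\mathcal C_k\Big(\frac{\lambda u^{1-\beta}}{c\beta\gamma_k}\Big)^ke^{-\gamma_ku^\beta},\qquad k=k^* .
\]
Under ECOMOR, $k^*=r+1$ and $\gamma_{k^*}=(r+1)^{1-\beta}$. Under LCR with $r\ge1$, we have $k^*=r+j$ for $\beta_{j-1}\le\beta<\beta_j$, where $\beta_0=0$ and
\[
 \beta_j=\frac{\log(1+1/(r+j))}{\log(1+1/j)} .
\]
Thus \eqref{eq:main} holds under LCR exactly when $\beta<\beta_1$. Table~\ref{tab} lists the first thresholds. For instance, $r=2$ and $\beta=1/2$ give
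\[
 \psi(u,\infty)\sim\tfrac34(\lambda/c)^4u^2e^{-\sqrt{8u}},
\]
whereas the right side of \eqref{eq:main} has the smaller exponential factor $e^{-\sqrt{9u}}$.

\begin{table}[h]
\centering
\begin{tabular}{|c|cccc|}\hline
$r$&$\beta_1$&$\beta_2$&$\beta_3$&$\beta_4$\\\hline
1&0.585&0.710&0.776&0.817\\
2&0.415&0.550&0.634&0.691\\
3&0.322&0.450&0.536&0.598\\\hline
\end{tabular}
\caption{Weibull shapes at which ruin under LCR starts to involve one more big claim.}\label{tab}
\end{table}

\begin{remark}
When \eqref{eq:C} fails, we have found the correct asymptotics only for the claims of Theorem~\ref{thm:weibull}. A natural remaining case is LCR with $r\ge1$ and a slowly varying hazard rate tending to zero. There $q(x,v)\ge\Fb((x+v)/2)^{m+1}$ for $v\le x$, and the choice $v=\sqrt x$ shows that \eqref{eq:C} fails. So \eqref{eq:main} is false for these nearly exponential tails, but we do not determine what replaces it.
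\end{remark}

\end{document}
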